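# Complex diagonal disorder localizes arbitrary hopping: An optimal obstruction to the fractal phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the non-Hermitian Rosenzweig-Porter ensemble, a complex random potential replaces the fractal phase by a localized one. We prove that this obstruction requires neither randomness nor structure in the hopping. Let $T$ be any $N\times N$ matrix with $\|T\|^2\le g/\ln N$, and add independent complex site energies of density $\rho$. Wherever $\kappa(z)=\pi g\rho(z)<1$, all but a vanishing fraction of the eigenstates are localized and the energy-averaged level statistics is Poisson. On average, the states keep a weight of at least $1-\kappa$ on a single site. The threshold is optimal: for $\kappa>1$ we exhibit a hopping matrix whose eigenstates have fractal dimension at least $1-1/\kappa$.

## I. Introduction

Non-Hermiticity can act on Anderson localization [1] in opposite ways. Non-reciprocal hopping tends to delocalize [2], whereas random gain and loss can localize states that would otherwise be extended.

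The second effect is clearly seen in the Rosenzweig-Porter (RP) ensemble [3], a random diagonal matrix plus Gaussian hopping of variance $N^{-\gamma}$. The Hermitian model has fractal eigenstates for $1<\gamma<2$ [4,5]. De Tomasi and Khaymovich [6] found, by a cavity calculation and numerics, that a complex diagonal localizes the states for all $\gamma>1$. If its imaginary part is reduced by $N^{-c}$, localization sets in at $\gamma=1+c$. They also concluded that it does not matter whether the hopping is Hermitian.

Related effects were later found for power-law random hopping [7] and for fractal disorder [8]. Cipolloni, Erdős and Henheik [9] proved local laws for general RP-type models and noted that their methods apply to the non-Hermitian model with independent hopping elements. Closest to the present work, Fyodorov [10] obtained an exact eigenvalue-eigenvector density for Ginibre hopping. From it he predicted, non-rigorously, a non-ergodic extended regime that ends at a critical disorder variance of order $\ln N$. The logarithmic scale used below is due to him. Poisson statistics has been proved for non-Hermitian Gaussian block band matrices [11].

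All these analyses average over the hopping. Here we ask whether any hopping matrix, however correlated, sparse or non-reciprocal, can escape the obstruction. For a potential of density $\rho$ and $\|T\|^2\le g/\ln N$, the answer is governed by

$$\kappa(z)=\pi g\rho(z).$$

| Region | Hopping | Result |
|---|---|---|
| $\kappa<1$ | every $T$ | $D_q=0$, mean central weight $\ge1-\kappa$, Poisson statistics (Theorems 1 and 3) |
| $\kappa>1$ | truncated unitary $T$ | $D_q\ge1-1/\kappa$ (Theorem 4) |

For example, take standard complex Gaussian $\zeta_j$ and any $M$ with $\|M\|\le1$. Then $M+\sigma\,\mathrm{diag}(\zeta)$ is localized when $\sigma^2\ge(1+\varepsilon)\ln N$, and this fails for some $M$ when $\sigma^2=(1-\varepsilon)\ln N$. We also prove localization for $\gamma>1+c$ with arbitrary hopping of norm $O(N^{(1-\gamma)/2})$ (Theorem 2).

The method is related to the decoupling of Aizenman and Molchanov [12] and to the spectral averaging of Simon and Wolff [13]. The new step is to decouple the *squared* components of a *normalized* vector. This lets the hopping enter through its operator norm alone and loses no constant.

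Section II defines the model and the probes, Sec. III contains the results and proofs, and Sec. IV concludes.

## II. Model and Methods

We consider

$$H=\mathrm{diag}(\zeta_1,\dots,\zeta_N)+T .$$

The $\zeta_j$ are independent, with finite variance and a common bounded density $\rho$ on $\mathbb C$. Except in Theorem 2, $\rho$ does not depend on $N$. Fix $g>0$ and put $t=g/\ln N$. We treat two classes of hopping.

**(A)** $T$ is any deterministic matrix with operator norm $\|T\|\le\sqrt t$. A random $T$ that is independent of $\zeta$ and obeys this bound with probability tending to one is covered by conditioning.

**(B)** $T$ is random and independent of $\zeta$, with $\mathbb E\|T\|^2\to0$. Its diagonal entries and the pairs $(T_{jk},T_{kj})$, $j<k$, are independent. The off-diagonal entries have mean zero and variance at most $t/N$.

Class (A) is our main subject. It contains the model of Ref. [6] for every $\gamma>1$, with $g$ arbitrarily small. Class (B) gives a better constant for Hermitian, elliptic and Ginibre hopping, whose norm is about $2\sqrt t$.

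We call $z$ *subcritical* if $\rho$ is continuous at $z$ and $\kappa(z)<1$. A compact set $B$ of positive area is subcritical if almost all of its points are.

### A. Level statistics

The eigenvalues $Z_n$ are almost surely simple, since the discriminant is a nonzero polynomial in $\zeta$. Short-range probes such as the complex gap ratio [14] are functions of the point process

$$\Xi=\sum_n\delta_{\sqrt N(Z_n-z)} .$$

We use Mecke's theorem (Ref. [15], Theorem 4.1). A point process is Poisson with intensity $\nu$ if and only if, for all measurable $h\ge0$,

$$\mathbb E\sum_{y\in\Xi}h(y,\Xi-\delta_y)=\nu\int \mathbb E\,h(y,\Xi)\,d^2y. \tag{1}$$

### B. Localization and fractal dimension

Let $R_n$ and $L_n$ be unit eigenvectors of $H$ and $H^{\mathsf T}$, and let $P_n=R_nL_n^{\mathsf T}/(L_n^{\mathsf T}R_n)$. For $q>1$, the dimension $D_q$ is defined by $\sum_j|R_n(j)|^{2q}\sim N^{(1-q)D_q}$.

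For $K>1$ and $0<\varepsilon<1$, we call state $n$ *$(K,\varepsilon)$-localized* if there is a site $x$ such that:

- $|R_n(x)|^2\ge1/K$ and $|R_n(j)|\le\varepsilon|R_n(x)|$ for all $j\ne x$, and likewise for $L_n$;
- $|P_n(x,x)-1|\le\varepsilon$ and $|Z_n-\zeta_x|\le\varepsilon$.

Such a state has $D_q=0$. Its biorthogonal inverse participation ratio $\sum_j|P_n(j,j)|^q$, the probe used in Ref. [6], lies between $(1-\varepsilon)^q$ and $(1+\varepsilon)^q(1+K\varepsilon^{2q-2})$.

## III. Results

### A. Cavity equations

Fix a site $x$, and let $H^{(x)}$ be $H$ with this site deleted. With $G=(z-H^{(x)})^{-1}$, define

$$u=G\,T_{\cdot x},\qquad v^{\mathsf T}=T_{x\cdot}\,G,\qquad \Sigma=T_{xx}+T_{x\cdot}u,$$

and set $u_x=v_x=0$. Then $\Sigma'(z)=-v^{\mathsf T}u$ and

$$\det(z-H)=\det(z-H^{(x)})\,[z-\zeta_x-\Sigma(z)]. \tag{2}$$

A solution of $Z-\Sigma(Z)=\zeta_x$ is an eigenvalue. Its eigenvectors are $e_x+u$ and $e_x+v$, and $P(x,x)=(1+v^{\mathsf T}u)^{-1}$. Changing variables from $\zeta_x$ to $Z$ by the area formula gives, for $f\ge0$,

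$$\mathbb E\sum_{Z-\Sigma(Z)=\zeta_x}f(Z,H)=\int d^2z\;\mathbb E\big[\rho(z-\Sigma)\,|1+v^{\mathsf T}u|^2f(z,H_z)\big]. \tag{3}$$

Here $H_z$ is $H$ with $\zeta_x$ replaced by $z-\Sigma(z)$. It therefore suffices to study $u$ and $v$ at a fixed energy, where all principal submatrices of $z-H$ are almost surely invertible.

For $0<\lambda\le1$ put

$$F=(u,v),\qquad I_j=|u_j|^2+|v_j|^2,\qquad W=\frac1{1+\lambda\|F\|^2}.$$

For $j\ne x$ we have $(z-\zeta_j)u_j=[T(e_x+u)]_j$, and similarly for $v$ with $T^{\mathsf T}$. Hence

$$\sum_j|z-\zeta_j|^2I_j\le\|T\|^2(2+\|F\|^2). \tag{4}$$

Next we isolate the dependence on one $\zeta_j$, and write $\mathbb E_j$ for the average over it. Let $F^0=(u^0,v^0)$ be computed with site $j$ also deleted. The Schur complement formula gives

$$F=F^0+\frac{F^1}{\beta-\zeta_j},\qquad (u_j,v_j)=\frac{(\phi,\chi)}{\beta-\zeta_j}, \tag{5}$$

where $\phi=[T(e_x+u^0)]_j$ and $\chi=[T^{\mathsf T}(e_x+v^0)]_j$. None of $F^0,F^1,\beta,\phi,\chi$ depends on $\zeta_j$. Completing the square,

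$$\frac{|\beta-\zeta_j|^2}{W}=(1+\lambda\|F^0\|^2)\,(|\zeta_j-b_j|^2+r_j^2), \tag{6}$$

with $b_j$ and $r_j\ge0$ independent of $\zeta_j$. The normalized intensity is thus an exact Lorentzian:

$$WI_j=\frac{\tau_j}{|\zeta_j-b_j|^2+r_j^2},\qquad \tau_j=\frac{|\phi|^2+|\chi|^2}{1+\lambda\|F^0\|^2},\qquad r_j^2\ge\lambda\tau_j . \tag{7}$$

The last inequality holds because $WI_j\le1/\lambda$ for every $\zeta_j$. Sites with $\tau_j=0$ contribute nothing and are omitted below.

### B. Weight outside the central site

Let $a=\sup_b\mathbb E|\zeta-b|^{-1}$. Comparison with the uniform law on a disc gives $a\le2\sqrt{\pi\|\rho\|_\infty}$. Let $\rho_\delta$ be the supremum of $\rho$ within distance $2\delta$ of $z$.

**Lemma 1.** For $b\in\mathbb C$ and $r>0$, put

$$k=\frac1{|\zeta-b|^2+r^2},\qquad d=\sqrt{|z-b|^2+r^2},\qquad \omega=\mathbb E[|z-\zeta|^2k].$$

Then

$$1\le(1+ad)^2\omega,\qquad \mathbb Ek\le4(a+1/d)^2\omega,\qquad \mathbb E\sqrt k\le3a\sqrt\omega. \tag{8}$$

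If $d\le\delta\le1$, then also

$$\mathbb Ek\le\pi\rho_\delta\ln(1+r^{-2})+\delta^{-2}. \tag{9}$$

*Proof.* The triangle inequality gives $|k^{-1/2}-d|\le|z-\zeta|$. Hence $|z-\zeta|^2k\ge(1+d/|z-\zeta|)^{-2}$, and Jensen's inequality proves the first bound.

It also gives $d\sqrt k\le1+|z-\zeta|\sqrt k$. Therefore $d^2\mathbb Ek\le2+2\omega$. Since $\mathbb E\sqrt k\le a$, we also get $(1+ad)\mathbb E\sqrt k\le2a+a\sqrt\omega$. Combined with the first bound, these prove the other two.

For (9), integrate separately over $|\zeta-b|\le\delta$ and its complement. ∎

In the next two lemmas, $z$ is subcritical and $\kappa=\kappa(z)$. The cavity quantities are evaluated at any sequence $z_N\to z$, and limits are uniform in $x$.

**Lemma 2.** In classes (A) and (B), for fixed $\lambda$,

$$\limsup_{N\to\infty}\mathbb E\frac{\|F\|^2}{1+\lambda\|F\|^2}\le\frac{2\kappa}{1-\kappa},\qquad \limsup_{N\to\infty}\mathbb E\frac{\|u\|^2}{1+\|u\|^2}\le\kappa. \tag{10}$$

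In class (A) the first bound also holds for $\lambda=(\ln N)^{-4}$.

*Proof.* Let $\mu$ be the maximum of $\mathbb E[W(2+\|F\|^2)]$ over all principal submatrices of $H$ that contain $x$. Then $1\le\mu\le2/\lambda$. The estimates below apply to each such submatrix.

Fix $\delta\le1$. Call $j$ *near* if $|z_N-b_j|^2+r_j^2\le\delta^2$, and *far* otherwise. This property does not depend on $\zeta_j$.

For far sites, (7), the second bound in (8), and (4) give

$$\sum_j\mathbb E[WI_j;\text{far}]\le4(a+1/\delta)^2\Theta,\qquad \Theta=\mathbb E\big[\|T\|^2W(2+\|F\|^2)\big]. \tag{11}$$

We have $\Theta\le t\mu$ in class (A) and $\Theta\le2\mathbb E\|T\|^2/\lambda$ in class (B). In both, $\Theta=o(\mu)$.

For near sites we claim

$$\sum_j\mathbb E[\tau_j;\text{near}]\le(1+a\delta)^2t\mu. \tag{12}$$

In class (A), the first bound in (8) gives $\tau_j\le(1+a\delta)^2\,\mathbb E_j[|z_N-\zeta_j|^2WI_j]$, and we sum using (4). In class (B), $F^0$ is independent of row and column $j$ of $T$. Hence

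$$\mathbb E\tau_j\le\frac tN\,\mathbb E\frac{2+\|F^0\|^2}{1+\lambda\|F^0\|^2}\le\frac{t\mu}N ,$$

which again gives (12).

The function $\tau\ln(1+1/(\lambda\tau))$ is increasing and concave, and vanishes at zero. There are fewer than $N$ sites, and the right side of (12) is at least $t$. Jensen's inequality therefore gives

$$\sum_j\mathbb E\Big[\tau_j\ln\Big(1+\frac1{\lambda\tau_j}\Big);\text{near}\Big]\le(1+a\delta)^2t\mu\ln\Big(1+\frac N{\lambda t}\Big). \tag{13}$$

Combining (7), (9) and (11)–(13), we obtain the finite-$N$ estimate

$$\mathbb E[W\|F\|^2]\le4(a+1/\delta)^2\Theta+(1+a\delta)^2t\mu\Big[\pi\rho_\delta\ln\Big(1+\frac N{\lambda t}\Big)+\delta^{-2}\Big]. \tag{14}$$

Now $t\ln(1+N/(\lambda t))\to g$. Letting $N\to\infty$ and then $\delta\to0$, we see that the maximum $m$ of the left side over submatrices obeys $m\le(\kappa+o(1))\mu$. Since $\mu\le2+m$, the first claim follows.

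For the second, repeat the argument with $u$ in place of $F$ and $\lambda=1$. The number $2$ in (4) and in the definition of $\mu$ becomes $1$, so $\mu=1$. ∎

Markov's inequality, followed by $\lambda\to0$, now gives

$$\limsup_{N\to\infty}\mathbb P(\|F\|^2>K-1)\le\frac{2\kappa}{(1-\kappa)(K-1)}. \tag{15}$$

### C. Cancellation in the Jacobian

To count states by (3) we must control $v^{\mathsf T}u$. Both vectors may have norm of order one, but their product is small.

**Lemma 3.** In classes (A) and (B), the quantities $\Sigma$, $\max_jI_j$ and $v^{\mathsf T}u$ tend to zero in probability.

*Proof.* The first claim follows from $|\Sigma|\le\|T\|(1+\|u\|)$ and (15). For the others, take $\lambda=1$ and fix $K$. Constants $C$ may depend on $K$ and $\|\rho\|_\infty$.

In (5) put $w=\|F^1\|/(\beta-\zeta_j)$, so that $F=F^0+wF^1/\|F^1\|$. Changing variables from $\zeta_j$ to $w$,

$$\mathbb E_j\big[I_j\min(1,|w|);\|F\|\le K+1\big]\le\|\rho\|_\infty(|\phi|^2+|\chi|^2)\int_{\|F\|\le K+1}\frac{\min(1,|w|)}{|w|^2}\,d^2w\le C\tau_j. \tag{16}$$

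To justify the last step, note that the domain is a disc of radius at most $K+1$, so the integral is bounded. If $\|F^0\|>2(K+1)$, then $|w|\ge\|F^0\|/2$ on the disc, and the integral is at most $C/\|F^0\|^2$.

We have $\sqrt{I_j}\le|w|$. Using (11) for far sites, and (12) and (16) for near sites, we get

$$\sum_j\mathbb E\big[I_j\min(1,\sqrt{I_j});\|F\|\le K\big]\to0.$$

Together with (15), this proves $\max_jI_j\to0$.

Now let $\Psi(F)=\overline{v^{\mathsf T}u}\,(K-\|F\|)_+$, a bounded Lipschitz function. It remains to show that

$$\mathbb E\big[|v^{\mathsf T}u|^2(K-\|F\|)_+\big]=\sum_j\mathbb E[u_jv_j\Psi(F)]\to0. \tag{17}$$

Far sites contribute $o(1)$ by (11). For near sites, use

$$\big|\Psi(F)-\Psi(F^0)\mathbf 1_{|w|\le1}\big|\le C\min(1,|w|)\,\mathbf 1_{\|F\|\le K+1}.$$

By (16) and (12), this replacement costs $o(1)$ in total. After it, the average over $\zeta_j$ is

$$\phi\chi\,\Psi(F^0)\int_{|\zeta-\beta|\ge\|F^1\|}\frac{\rho(\zeta)}{(\beta-\zeta)^2}\,d^2\zeta. \tag{18}$$

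This vanishes unless $\|F^0\|\le K$. In that case $|\phi\chi|\le C\tau_j$. Moreover, (6) at $\zeta_j=z_N$ and $W\le1$ give $|\beta-z_N|\le(K+1)\delta$.

The region $|\zeta-\beta|>\delta$ contributes at most $\delta^{-2}$ to the integral. On the remaining annulus, $(\beta-\zeta)^{-2}$ has zero angular mean, so $\rho(\zeta)$ may be replaced by $\rho(\zeta)-\rho(z)$. Let $o_\delta$ be the supremum of $|\rho-\rho(z)|$ within distance $(K+3)\delta$ of $z$. Since $\|F^1\|^2\ge\tau_j$, the modulus of (18) is at most

$$C\tau_j\big[\delta^{-2}+o_\delta\ln(1+1/\tau_j)\big].$$

By (12) and (13), the upper limit of (17) is at most $Cg\,o_\delta$. Let $\delta\to0$. ∎

### D. Localization

We need one more fact, the total number of eigenvalues in a region.

**Lemma 4.** If $\|T\|\to0$ in probability, the mean eigenvalue distribution of $H$ converges weakly to $\rho$.

*Proof.* By conditioning we may take $T$ deterministic. Put $U_N(z)=N^{-1}\mathbb E\ln|\det(z-H)|$ and $U(z)=\mathbb E\ln|z-\zeta|$. Hadamard's inequality gives $U_N\le U+a\|T\|$.

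For a lower bound, fix $0<\eta<1$. Let $S=\{j:|z-\zeta_j|\le\eta\}$ and $p=\mathbb P(j\in S)\le\pi\|\rho\|_\infty\eta^2$. For large $N$, the determinant restricted to the complement of $S$ has modulus at least

$$(1-\|T\|/\eta)^N\prod_{j\notin S}|z-\zeta_j|.$$

Restore the sites of $S$ one at a time. By (2), each multiplies the determinant by a factor $\beta-\zeta_j$, where $\beta$ and $\zeta_j$ are independent given $S$. The conditional mean of $|\beta-\zeta_j|^{-1}$ is at most $a/p$, so that of $\ln|\beta-\zeta_j|$ is at least $\ln(p/a)$. Thus

$$U_N\ge U+\ln(1-\|T\|/\eta)+p\ln(p/a).$$

Letting $N\to\infty$ and then $\eta\to0$ shows that $U_N\to U$ uniformly. Taking Laplacians proves the claim. ∎

**Theorem 1.** Let $T$ be in class (A) or (B), and let $B$ be subcritical. For all $K>1$ and $0<\varepsilon<1$,

$$\limsup_{N\to\infty}\frac1N\mathbb E\,\#\{n: Z_n\in B,\ n\text{ not }(K,\varepsilon)\text{-localized}\}\le\int_B\rho\,\min\Big\{1,\frac{2\kappa}{(1-\kappa)(K-1)}\Big\}\,d^2z. \tag{19}$$

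The right side tends to zero as $K\to\infty$. Moreover,

$$\liminf_{N\to\infty}\frac1N\mathbb E\sum_{Z_n\in B}\max_j|R_n(j)|^2\ge\int_B\rho\,(1-\kappa)\,d^2z, \tag{20}$$

and the same holds for $L_n$.

*Proof.* In (3), let $f$ be the indicator of the event

$$z\in B,\quad \|F\|^2\le K-1,\quad \max_jI_j\le\varepsilon^2,\quad |v^{\mathsf T}u|\le\varepsilon/2,\quad |\Sigma|\le\varepsilon.$$

Every state counted is $(K,\varepsilon)$-localized, and $x$ is the unique maximum of its right eigenvector. Summing over $x$ therefore counts no state twice.

By Lemma 3, $\rho(z-\Sigma)|1+v^{\mathsf T}u|^2\to\rho(z)$ in probability. Fatou's lemma and (15) show that the mean fraction of states counted is asymptotically at least $\int_B\rho$ minus the right side of (19). By Lemma 4, the mean fraction of all states in $B$ is asymptotically at most $\int_B\rho$. This proves (19).

For (20), drop the condition on $\|F\|$, multiply $f$ by $|R(x)|^2=(1+\|u\|^2)^{-1}$, and use the second bound in (10). Transposition gives the statement for $L_n$. ∎

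If $\|T\|^2\ln N\to0$, we may take $g$ arbitrarily small. The states then have weight $1-o(1)$ on one site. This extends to the interpolating potential of Ref. [6].

**Theorem 2.** Let $\zeta_j=\epsilon_j+i\nu_jN^{-c}$, with $c\ge0$ and independent standard real Gaussians $\epsilon_j,\nu_j$. Let $T$ be any deterministic matrix with $N^c\|T\|^2\ln N\to0$. Then, for all $K>1$ and $0<\varepsilon<1$, the mean fraction of $(K,\varepsilon)$-localized states tends to one.

*Proof.* Multiplying $H$ and $z$ by $N^{c/2}$ leaves $F$ unchanged and makes the density uniformly bounded. Apply (14) with $\lambda=\delta=1$ and $t=N^c\|T\|^2$. It shows that $\|F\|\to0$ in probability, uniformly in $z$ and $x$.

Return to the original units. There $\mathbb P(|\zeta-b|<r)\le\min(1,r,N^cr^2)$, so $a\le2+c\ln N$. Use $|\Sigma-T_{xx}|\le\sum_j|T_{xj}|\sqrt{I_j}$, the third bound in (8), Cauchy-Schwarz and (4):

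$$\mathbb E\big[\sqrt W\,|\Sigma-T_{xx}|\big]\le3a\|T\|\sqrt\Theta\le3\sqrt2\,a\|T\|^2=o(N^{-c}).$$

Now count states as in Theorem 1, without the restriction $z\in B$, and substitute $z=T_{xx}+\epsilon+i\nu N^{-c}$ in (3). The integrand converges in probability to the Gaussian density of $(\epsilon,\nu)$. By Fatou's lemma, each site contributes at least $1-o(1)$ localized states on average. ∎

### E. Level statistics

**Theorem 3.** Let $T$ be in class (A), and let $z$ be uniform in a subcritical set $B$, independently of $H$. Then $(z,\Xi)$ converges in law to $(z,\Pi)$, where, given $z$, $\Pi$ is a Poisson process on $\mathbb C$ of intensity $\rho(z)$.

*Proof.* Choose $x$ uniformly and independently, and write $z_y=z+y/\sqrt N$. Let $\Xi^{(x)}$ be the rescaled spectrum of $H^{(x)}$. Averaging over $z$ shows that $\Xi$ and $\Xi^{(x)}$ have intensity at most $1/|B|$, so both are tight.

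*Step 1: a locally uniform bound.* Fix $Y>1$. Let $p(y)$ be the monic polynomial whose roots are the points of $\Xi^{(x)}$ in $|y|<Y+3$. Its degree is tight, and $f(y)=p(y)F(z_y)$ is holomorphic in this disc. We show that $\sup_{|y|\le Y}\|f\|$ is tight, by a doubling argument of the type used by Domar [16].

Outside an event of arbitrarily small probability, two bounds hold on $|y|\le Y+2$ for large $N$.

- First, $\ln\|f\|\le N^2$. Indeed, $\|G\|\le\|z_y-H^{(x)}\|^{N-2}/|\det(z_y-H^{(x)})|$, this determinant has modulus at least $N^{-N/2}|p(y)|$, and $\max_j|\zeta_j|\le N$.
- Second, Lemma 2 with $\lambda=(\ln N)^{-4}$ bounds $\int\min(\|F(z_y)\|^2,1/\lambda)\,d^2y$ by a constant. Hence the set $\{\ln\|f\|>\ell\}$ has area at most $A(\ell)=C(e^{-2\ell}+\lambda)$.

Suppose that $\ln\|f\|\ge2\ell$ at a point of $|y|\le Y$, with $\ell\ge1$. Apply subharmonicity on the disc of area $4A(\ell)$ around that point. It gives $2\ell\le\ell+\frac14\max\ln\|f\|$, so the disc contains a point where $\ln\|f\|\ge4\ell$.

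Repeat with $2\ell,4\ell,\dots$. After $O(\ln N)$ steps the bound $N^2$ is exceeded. The total displacement is $O(e^{-\ell}+\sqrt\lambda\ln N)$, which is less than one for large $\ell$ and $N$. This contradiction proves tightness.

*Step 2: changing one site.* The holomorphic function $p^2v^{\mathsf T}u$ is bounded by $\|f\|^2$. By Lemma 3 it tends to zero in probability at each $y$. It therefore tends to zero in probability in $L^1(|y|\le Y)$, and hence uniformly on $|y|\le Y-1$.

Fix $y_0$, and let $\Xi^{y_0}$ be the rescaled spectrum of $H_{z_{y_0}}$. By (2), the differences $\Xi-\Xi^{(x)}$ and $\Xi^{y_0}-\Xi^{(x)}$ count the zeros minus the poles of

$$z_y-\zeta_x-\Sigma(z_y)\qquad\text{and}\qquad y-y_0-\sqrt N\,[\Sigma(z_y)-\Sigma(z_{y_0})],$$

respectively.

Surround the roots of $p$ by discs of a small fixed radius, merging overlapping discs into larger ones. With probability close to one, $y_0$ lies outside them. Integrate $\Sigma'=-v^{\mathsf T}u$ from $y_0$ along paths of bounded length that avoid the discs. Outside the discs, the two functions are then uniformly close to $z-\zeta_x\ne0$ and to $y-y_0$. Since $Y$ and the radius are arbitrary, the argument principle gives

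$$\Xi-\Xi^{(x)}\to0,\qquad \Xi^{y_0}-\delta_{y_0}-\Xi^{(x)}\to0 \tag{21}$$

vaguely, in probability.

*Step 3: the Mecke equation.* Let $h(z,y,\Xi)\ge0$ be bounded, continuous and compactly supported in $y$. Sum (3) over $x$, keeping only states with $\max_jI_j<1$ so that none is counted twice. As $d^2z_y=d^2y/N$, Lemma 3 and (21) give

$$\mathbb E\sum_{y\in\Xi}h(z,y,\Xi-\delta_y)\ge\int\mathbb E[\rho(z)h(z,y,\Xi)]\,d^2y-o(1). \tag{22}$$

Insert in $h$ a continuous cutoff on the number of points near its support. Both sides then pass to any subsequential limit $(z,\Pi)$, and monotone convergence removes the cutoff. Thus (22) holds for $\Pi$ as an inequality between two measures in $(z,y,\Pi)$.

For an open disc $\mathcal D$, Lemma 4 and Fatou's lemma give $\mathbb E\,\Pi(\mathcal D)\le|\mathcal D|\,\mathbb E\rho(z)$. So the larger measure has no more mass on $\{y\in\mathcal D\}$ than the smaller one, and they are equal. This is (1), conditionally on $z$. ∎

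### F. Optimality of the threshold

**Theorem 4.** Let $T/\sqrt t$ be the upper-left $N\times N$ block of a Haar unitary matrix of size $N+1$, independent of $\zeta$. In particular $\|T\|^2\le t$. Let $B$ be an open disc such that $\rho$ is continuous near its closure and $\kappa\ge\kappa_0>1$ on $B$. Then, for every $0<D<1-1/\kappa_0$, with probability tending to one,

$$\max_j|R_n(j)|^2\le N^{-D}\quad\text{for all } Z_n\in B.$$

The same holds for $L_n$.

These states thus have $D_q\ge1-1/\kappa_0$. By Lemma 4 they form a positive fraction of the spectrum.

*Proof.* We use the Kac-Rice formula of Ref. [10], Theorem 1.1. For a matrix with simple spectrum and a smooth, compactly supported, phase-invariant $f$,

$$\sum_nf(Z_n,R_n)=\frac{\pi^{N-1}}{(N-1)!}\lim_{\eta\to0}\int d^2z\,d\psi\;f(z,\psi)\,\delta_\eta\big((z-H)\psi\big)\,|\det Q(z-H)Q|^2. \tag{23}$$

Here $d\psi$ is the uniform probability on the unit sphere, and $\delta_\eta$ is a Gaussian approximate identity on $\mathbb C^N$. The operator $Q$ projects onto $\psi^\perp$, where the determinant is taken. At an eigenpair this determinant equals the derivative of the characteristic polynomial, which is the form used in Ref. [10].

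Put $A=(z-\mathrm{diag}\,\zeta)/\sqrt t$ and $\alpha_j=|A_{jj}|^2$. The vector $T\psi$ is uniform in the ball of radius $\sqrt t$, with density $N!/(\pi t)^N$. Condition on the image of $\psi$ under the full unitary. Then

$$Q(z-H)Q=\sqrt t\,(X-YV),$$

where $X=QAQ$, $Y$ is a contraction, and $V$ is a Haar isometry from $\mathbb C^{N-1}$ into $\mathbb C^N$.

The average over $V$ is of Fyodorov-Khoruzhenko type [17]. Distinct minors of $V$ are orthogonal, by invariance under diagonal phases. A minor of order $k$ has mean square

$$\binom Nk^{-1}=(N+1)\int_0^\infty \frac{s^k\,ds}{(1+s)^{N+2}}.$$

The Cauchy-Binet formula then gives

$$\mathbb E|\det(X-YV)|^2=(N+1)\int_0^\infty\frac{\det(XX^*+sYY^*)}{(1+s)^{N+2}}\,ds.$$

Since $XX^*+sYY^*\le Q(AA^*+s)Q$, the determinant in the integrand is at most $\prod_j(\alpha_j+s)/(\alpha_{\min}+s)$. Define

$$\Phi(s)=\prod_j\frac{\alpha_j+s}{1+s},\qquad\Phi(\infty)=1,$$

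and let $s_*\in[0,\infty]$ maximize $\Phi$. The integral is at most $C\alpha_{\min}^{-1/4}\Phi(s_*)$, because $\alpha_{\min}+s\ge\alpha_{\min}^{1/4}s^{3/4}$.

Let $\mathcal N$ count the states with $Z_n\in B$ and $R_n$ in the open set $\mathcal L=\{\psi:\max_j|\psi_j|^2>N^{-D}\}$. Apply Fatou's lemma to (23), and let $f$ increase to the indicator of $B\times\mathcal L$. This gives

$$\mathbb E_T\,\mathcal N\le\frac{CN^2}t\int_B\alpha_{\min}^{-1/4}J(z)\,d^2z,\qquad J=\Phi(s_*)\int_{\mathcal L}\mathbf 1_{\sum_j\alpha_j|\psi_j|^2\le1}\,d\psi. \tag{24}$$

Let $\xi_j$ be independent centered complex Gaussians with variances

$$p_j=\frac{1+s_*}{N(\alpha_j+s_*)},$$

where $p_j=1/N$ if $s_*=\infty$. The direction $\xi/\|\xi\|$ has density

$$\Phi(s_*)\Big(\sum_j\frac{\alpha_j+s_*}{1+s_*}|\psi_j|^2\Big)^{-N}$$

with respect to $d\psi$. This is at least $\Phi(s_*)$ on the domain in (24). Hence

$$J\le\mathbb P(\xi/\|\xi\|\in\mathcal L). \tag{25}$$

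To locate $s_*$, note that $\ln\Phi$ is concave in $1/(1+s)$, and that

$$\partial_s\ln\Phi=\frac{N\,(h(s)-1)}{1+s},\qquad h(s)=\frac1N\sum_j\frac{1+s}{\alpha_j+s}.$$

Choose $b$ with $1/\kappa_0<b<1-D$, and put $s_0=N^{-b}/t$. Uniformly in $z\in B$,

$$\mathbb E\,h(s_0)\ge t\int\frac{\rho(\zeta)\,d^2\zeta}{|z-\zeta|^2+N^{-b}}\ge b\kappa_0-o(1).$$

The summands of $h(s_0)$ are independent and lie in $[0,2N^b]$ for large $N$. Chernoff's bound gives $h(s_0)>1$ except with probability $e^{-N^{1-b}/C}$.

When $h(s_0)>1$, we have $s_*>s_0$. Consequently $\sum_jp_j=h(s_*)=1$ and $p_j\le2N^{b-1}$. The lower-tail bound for sums of independent nonnegative variables gives $\mathbb P(\|\xi\|^2<1/2)\le e^{-N^{1-b}/32}$. By (25),

$$J\le e^{-N^{1-b}/32}+Ne^{-N^{1-b-D}/4}.$$

In all cases $J\le1$, and $\mathbb E\,\alpha_{\min}^{-1/2}\le Na\sqrt t$. Cauchy-Schwarz in (24) now gives $\mathbb E\mathcal N\to0$. The statement for $L_n$ follows because $T^{\mathsf T}$ has the same law as $T$. ∎

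### G. Qualitative understanding of the results

The following picture is heuristic and is not used in the proofs. One hop multiplies the squared norm of a wave packet by at most $t$. The energy denominators then multiply it by an average of $|z-\zeta|^{-2}$. In the plane, this average diverges only logarithmically. Cut off at the level spacing $N^{-1/2}$, it equals $\pi\rho\ln N$.

Each order of perturbation theory therefore carries at most $\kappa$ times the weight of the preceding one. Summing the geometric series leaves a fraction $1-\kappa$ on the central site. Nearly unitary hopping saturates the bound, because it transmits the full norm and spreads it over all sites. For a real potential the same average grows as a power of $N$, which leaves room for the Hermitian fractal phase.

## IV. Conclusions

The obstruction found in Ref. [6] is a property of the complex potential alone. No hopping matrix with $\pi\rho(z)\|T\|^2\ln N$ asymptotically below one can delocalize a finite fraction of the states near $z$, and the constant one cannot be increased. For centered hopping with independent pairs of entries, Hermitian or not, localization holds with $\|T\|^2$ replaced by $N$ times the variance.

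The localization theorems concern all but a vanishing fraction of the states, and the Poisson limit involves an average over the energy. The threshold is optimal over all hopping matrices, but a particular $T$ may remain localized well beyond it. We do not treat the point $\kappa=1$. It also remains open whether $1-1/\kappa$ is the largest fractal dimension that any hopping can produce above the threshold.

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
3. N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).
4. V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. **17**, 122002 (2015).
5. P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).
6. G. De Tomasi and I. M. Khaymovich, *Non-Hermitian Rosenzweig-Porter random-matrix ensemble: Obstruction to the fractal phase*, arXiv:2204.00669.
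7. G. De Tomasi and I. M. Khaymovich, *Non-Hermiticity induces localization: good and bad resonances in power-law random banded matrices*, arXiv:2302.00015.
8. M. Sarkar, R. Ghosh, and I. M. Khaymovich, *Tuning the phase diagram of a Rosenzweig-Porter model with fractal disorder*, arXiv:2305.13370.
9. G. Cipolloni, L. Erdős, and J. Henheik, *On a Rosenzweig-Porter-type model*, arXiv:2607.02446.
10. Y. V. Fyodorov, *Kac-Rice inspired approach to non-Hermitian random matrices*, arXiv:2506.21058 (version of September 2026).
11. Y. Han, *Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices*, arXiv:2612.04018.
12. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
13. B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
14. L. Sá, P. Ribeiro, and T. Prosen, Phys. Rev. X **10**, 021019 (2020).
15. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
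16. Y. Domar, Ark. Mat. **3**, 429 (1957).
17. Y. V. Fyodorov and B. A. Khoruzhenko, Commun. Math. Phys. **273**, 561 (2007).
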